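# THE LEE-YANG PROPERTY AT A SINGLE TEMPERATURE.

Claude

*Autonomous unpublished manuscript*

*Abstract.* Consider the partition function of $n$ Ising spins with an arbitrary real interaction, as a polynomial in the $n$ fugacities. Ruelle proved that the Lee-Yang property at a sequence of temperatures tending to infinity implies the property at all temperatures, and forces a ferromagnetic pair interaction. We replace the sequence by a single inverse temperature $\beta_0$. The property then holds for all $\beta\ge10^n\beta_0$, and the interaction is within $O(\beta_0)$ of a ferromagnetic pair interaction, with constants independent of $n$. The factor $10^n$ cannot be lowered below $n-2$: for an explicit real interaction, the Lee-Yang values of $\beta$ are exactly the positive integers and the half-line $[n-2,\infty)$. This answers Ruelle's question whether the property can be lost and regained on cooling. We also determine the interactions which have the property at some temperature.

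## 0. Introduction

Let $\Psi^\beta=\sum_Xe^{\beta W_X}z^X$, where $X$ runs over the subsets of $\{1,\ldots,n\}$ and the $W_X$ are real. Lee and Yang [8] showed that, for ferromagnetic pair interactions, $\Psi^\beta$ has no zero with all $|z_j|<1$ or all $|z_j|>1$. Ruelle [11, Theorem 9] proved the converse: if this property holds for a sequence of $\beta$ tending to $0$, then it holds for all $\beta$, and $W$ is a ferromagnetic pair interaction. Wei [12] and Hofgard [6] recently obtained a quantum version, where the hypothesis again involves arbitrarily high temperatures.

Less is known about a fixed $\beta_0$. The property passes to the multiples of $\beta_0$ by Asano contraction [2]. If $\Psi^{\beta_0}$ is an interior Lee-Yang polynomial, it passes to all $\beta$ beyond a threshold depending on $W$ [11, Remark 6(c)]. Lebowitz and Ruelle [7] give explicit thresholds for particular multispin interactions. Thresholds depending on the polynomial also occur, for related powers in one variable, in [1] and [5]. Whether a real $W$ can move repeatedly in and out of the Lee-Yang class is left open in [11, Section 11].

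We shall prove both conclusions of Ruelle's theorem in quantitative form from the Lee-Yang property at one $\beta_0$ (Theorem 4). No interior condition is needed, and the threshold $10^n\beta_0$ is independent of $W$. We then characterize the $W$ for which some $\beta_0$ exists (Theorem 6), and answer the open question by an example (Theorem 8).

The example shows that the best threshold is at least $(n-2)\beta_0$. We conjecture that this is its true value, in analogy with the theorem of FitzGerald and Horn [4] on entrywise powers of positive semidefinite matrices. We do not prove the conjecture in general. We prove it for real fugacities, and for complex fugacities under an additional hypothesis (Proposition 7). Section 10 gives the physical reading of the results, and the facts quoted from the literature are collected in an appendix.

## 1. Definitions.

Write $[n]=\{1,\ldots,n\}$, $z^X=\prod_{j\in X}z_j$ and $\mathbf H=\{y\in\mathbf C:\operatorname{Re}y>0\}$. Let $\mathcal A_n$ be the space of multiaffine polynomials $\Phi=\sum_{X\subset[n]}E_Xz^X$. We call $\Phi$ *stable* if it has no zero with $|z_1|,\ldots,|z_n|<1$. Put $\Phi^\dagger=\sum_X\overline{E_{[n]\setminus X}}\,z^X$. The class $LY_n$ consists of the $\Psi\in\mathcal A_n$ such that $\Psi$ and $\Psi^\dagger$ are stable.

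The product $\Phi_1*\Phi_2$ is obtained by multiplying corresponding coefficients. When all $E_X>0$ we write $\Phi^{*\beta}=\sum_XE_X^\beta z^X$.

For a real function $W$ on the subsets of $[n]$, put
$$\Psi^\beta=\sum_{X\subset[n]}e^{\beta W_X}z^X,\qquad\Phi^\beta=\Psi^\beta|_{z_n=0},\qquad S(W)=\{\beta>0:\Psi^\beta\in LY_n\}.$$
By A2 and the positivity of the coefficients,
$$\beta\in S(W)\iff W_X=W_{[n]\setminus X}\text{ for all }X,\text{ and }\Phi^\beta\text{ is stable}.\tag1$$
By A1, $S(W)$ is closed under addition.

Identify $X$ with the spin configuration $\sigma_j=-1$ for $j\in X$, $\sigma_j=1$ for $j\notin X$. The *couplings* $J_Y$ and the number $w$ are defined by
$$W_X=\sum_{Y\subset[n]}J_Y\sigma^Y,\qquad w=\sum_{Y\ne\emptyset}J_Y=W_\emptyset-J_\emptyset .$$
A *ferromagnetic pair interaction* has $J_Y\ge0$ for $|Y|=2$, and $J_Y=0$ for all other nonempty $Y$. If $S(W)\neq\emptyset$, then $J_Y=0$ for odd $|Y|$ by (1). In that case $W_X\le W_\emptyset$ by A1, so that $w\ge0$, with equality only for constant $W$.

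## 2. Lemma (positivity for two copies).

*Let $(\omega_X)$ be a finite family of complex numbers and $(d_X)$ a family of real numbers. Assume that*
$$\sum_X\omega_X\prod_{i=1}^k(1+y_id_X)\ne0\qquad\text{for }y_1,\ldots,y_k\in\mathbf H .$$
*Then, for integers $a,b\ge0$ with $a+b\le k$,*
$$\sum_{X,X'}\omega_X\overline{\omega_{X'}}\,(d_X+d_{X'})^a(d_Xd_{X'})^b\ge0 .\tag2$$

Put $\nu_j=\sum_X\omega_Xd_X^{b+j}$. Take $a$ of the variables $y_i$ equal to $y$. Let $b$ others tend to $+\infty$, after dividing by them, and let the rest tend to $0$. By A4 the limit
$$q(y)=\sum_{j=0}^a\binom aj\nu_jy^j$$
is either identically zero or has no zero in $\mathbf H$. The sum in (2) is the real number
$$I(q)=\sum_{j=0}^a\binom aj\nu_j\overline{\nu_{a-j}} .$$
The cases $a=0$ and $q\equiv0$ are clear.

Suppose first that $q(y)=\nu_a\prod_{i=1}^a(y+\overline{\eta_i})$ with $\nu_a\ne0$ and $\eta_i\in\mathbf H$. Then $\binom aj\overline{\nu_{a-j}}=\overline{\nu_a}\,e_j(\eta)$, where $e_j$ is the elementary symmetric function. Hence
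$$I(q)=\overline{\nu_a}\sum_j\nu_je_j(\eta_1,\ldots,\eta_a),$$
which is nonzero by Grace's theorem A3. These polynomials $q$ form a connected set, and $I((1+y)^a)=2^a$. Therefore $I>0$ on this set.

A general $q$ without zeros in $\mathbf H$ is the limit, as $\epsilon\downarrow0$, of the polynomials $q(y+\epsilon)(1+\epsilon y)^{a-\deg q}$, which belong to the set just considered. ∎

## 3. Lemma (interpolation with nonnegative coefficients).

*Let $k,L\ge1$ be integers and $\beta=k+\gamma$, where*
$$\gamma\ge L,\qquad k\ge8\gamma+45L .$$
*Given at most $L$ points of $(-1,3)$, there is a polynomial $P$ of degree $\le k$, with nonnegative coefficients, such that $P(\alpha)=(1+\alpha)^\beta$ at these points.*

We may assume that there are exactly $L$ distinct points $\alpha_0,\ldots,\alpha_{L-1}$. Taylor's formula reads
$$(1+\alpha)^\beta=\sum_{i=0}^k\binom\beta i\alpha^i+\binom\beta{k+1}\alpha^{k+1-5L}g(\alpha),$$
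$$g(\alpha)=\alpha^{5L}\int_0^1(k+1)(1-t)^k(1+t\alpha)^{\gamma-1}dt .$$

The norm $\|f\|=\sum_{j<L}\sup_{(-1,3)}|f^{(j)}|/j!$ is submultiplicative, and $\|\alpha^{5L}\|\le4^{5L}$. For $j<L\le\gamma$, the $j$-th derivative in $\alpha$ of $(1+t\alpha)^{\gamma-1}$ is bounded by $(\gamma t)^je^{3\gamma t}$. This function has therefore norm $\le e^{4\gamma t}$, and
$$\|g\|\le4^{5L}\int_0^1(k+1)e^{-(k-4\gamma)t}dt\le4^{5L}\frac{k+1}{k-4\gamma}\le2\cdot4^{5L}.$$

Let $R$ be the polynomial of degree $<L$ which agrees with $g$ at the given points. In Newton's form,
$$R(\alpha)=\sum_{j<L}g[\alpha_0,\ldots,\alpha_j]\prod_{i<j}(\alpha-\alpha_i).$$
The $j$-th divided difference is bounded by $\sup|g^{(j)}|/j!$, and the coefficients of the $j$-th product are bounded by $4^j$. So every coefficient of $R$ has modulus at most $4^{L-1}\|g\|\le2^{12L}$.

Define $P$ by substituting $R$ for $g$ in Taylor's formula. It has the required values and degree $\le k$. Its coefficient of $\alpha^i$ differs from $\binom\beta i>0$ only when $k+1-5L\le i\le k-4L$, and then by at most $2^{12L}\binom\beta{k+1}$. For $k+1-5L\le i\le k$ we have
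$$\binom\beta i\Big/\binom\beta{i+1}=\frac{i+1}{\beta-i}\ge\frac{k-5L}{\gamma+5L}\ge8 .$$
Thus $\binom\beta i\ge8^{4L}\binom\beta{k+1}=2^{12L}\binom\beta{k+1}$ for all the modified coefficients, and they remain nonnegative. ∎

## 4. Theorem (the Lee-Yang property at one temperature).

*Let $W$ be real, and assume that $\Psi^{\beta_0}\in LY_n$ for one value $\beta_0>0$.*

*(a) $\Psi^\beta\in LY_n$ for all $\beta\ge10^n\beta_0$.*

*(b) If $2\beta_0w\le1$, then*
$$\sum_{|Y|\ge2r}|J_Y|\le3w(2\beta_0w)^{r-1}\quad(r\ge2),\qquad\sum_{Y\ne\emptyset}\max(-J_Y,0)\le2\beta_0w^2 .$$

**First part of proof** (assertion (a)).

The case $n=1$ is trivial. For $N\ge1$ define
$$L_N=2^N(2^N+1),\qquad\kappa_1=6,\qquad\kappa_{N+1}=9(\kappa_N+1)+45L_N .$$
Since $L_{N+1}\le4L_N$, we have $\kappa_N\ge L_N$. Moreover $\kappa_2=333$, and $9+45L_N\le10^{N+1}$ for $N\ge2$, so that $\kappa_N\le10^{N+1}$ for all $N$. In view of (1) it suffices to prove the following statement and to take $N=n-1$.

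$(*)_N$ *If $\Phi\in\mathcal A_N$ is stable and has positive coefficients, then $\Phi^{*\beta}$ is stable for all $\beta\ge\kappa_N$.*

For $N=1$, stability means $E_{\{1\}}\le E_\emptyset$, and this is preserved by all positive powers. Assume $(*)_N$. Let $\Phi=A+z_{N+1}B\in\mathcal A_{N+1}$ be stable with positive coefficients, and let $\beta\ge\kappa_{N+1}$. Choose an integer $k$ such that $\gamma=\beta-k\in[\kappa_N,\kappa_N+1)$. The hypotheses of Lemma 3 then hold with $L=L_N$.

Put $M=(A+B)/2$ and $D=(A-B)/2$. For $y\in\mathbf H$ the polynomial
$$M+yD=\frac{1+y}2\Big(A+\frac{1-y}{1+y}B\Big)$$
is stable, because $|1-y|<|1+y|$. In particular $A$ is stable, and so is $M$ by A4. By $(*)_N$, both $A^{*\beta}$ and $M^{*\gamma}$ are stable.

Fix $z$ in the open unit polydisc of $\mathbf C^N$. Denote coefficients by subscripts, and put
$$\omega_X=M_X^\beta z^X,\qquad d_X=D_X/M_X\in(-1,1).$$
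For $y_1,\ldots,y_k\in\mathbf H$, A1 gives
$$\sum_X\omega_X\prod_{i=1}^k(1+y_id_X)=\big[M^{*\gamma}*(M+y_1D)*\cdots*(M+y_kD)\big](z)\ne0,$$
so that Lemma 2 applies.

Consider the numbers
$$\alpha^\pm_{XX'}=(1\pm d_X)(1\pm d_{X'})-1=d_Xd_{X'}\pm(d_X+d_{X'}).$$
They lie in $(-1,3)$ and, being symmetric in $X,X'$, take at most $L_N$ values. Let $P$ be the polynomial of Lemma 3 for these values. Since $A_X=M_X(1+d_X)$ and $B_X=M_X(1-d_X)$,
$$|A^{*\beta}(z)|^2-|B^{*\beta}(z)|^2=\sum_{X,X'}\omega_X\overline{\omega_{X'}}\big[P(\alpha^+_{XX'})-P(\alpha^-_{XX'})\big].\tag3$$
For $i\le k$ we have
$$(\alpha^+_{XX'})^i-(\alpha^-_{XX'})^i=2\sum_{a\ \rm odd}\binom ia(d_X+d_{X'})^a(d_Xd_{X'})^{i-a}.$$
As $P$ has nonnegative coefficients, (3) is a nonnegative combination of the sums (2). Hence $|B^{*\beta}(z)|\le|A^{*\beta}(z)|$. Since $A^{*\beta}(z)\ne0$, the polynomial $\Phi^{*\beta}=A^{*\beta}+z_{N+1}B^{*\beta}$ is stable. This proves $(*)_{N+1}$.

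**Second part of proof** (assertion (b)).

We may assume $w>0$, and we write $\beta=\beta_0$. Let $m$ be the average of $e^{\beta W_X}$ over $X$, and expand $e^{\beta W}=m\sum_Yp_Y\sigma^Y$. Then $p_\emptyset=1$, $p_Y=0$ for odd $|Y|$, and
$$\Psi^\beta(z)=m\sum_Yp_Y\prod_{j\in Y}(1-z_j)\prod_{j\notin Y}(1+z_j).$$
On the real cube $(-1,1)^n$ the function $\Psi^\beta$ has no zero, hence is positive. Evaluation at the vertices gives $p_Y\ge0$.

Taking all $z_j$ equal, we see that the even polynomial $f(y)=\sum_Yp_Yy^{|Y|}$ has no zero in $\mathbf H$. Therefore $f(y)=\prod_i(1+\lambda_iy^2)$ with $\lambda_i>0$. [This use of the circle theorem goes back to Newman [9].] By Jensen's inequality, $f(1)=e^{\beta W_\emptyset}/m\le e^{\beta w}$. For $\tau\ge1$ we have $1+\lambda\tau\le(1+\lambda)^\tau$, hence
$$f(\sqrt\tau)\le e^{\beta w\tau}.$$

For $\tau\ge1$ the norm $\|\sum g_Y\sigma^Y\|_\tau=\sum|g_Y|\tau^{|Y|/2}$ is submultiplicative, and
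$$\|m^{-1}e^{\beta W}-1\|_\tau=f(\sqrt\tau)-1\le e^{\beta w\tau}-1 .$$
When $\beta w\tau\le1/2$ the right-hand side is $<1$, and the logarithmic series yields
$$\beta\sum_{Y\ne\emptyset}|J_Y|\tau^{|Y|/2}\le h(\beta w\tau),\qquad h(x)=-\log(2-e^x).\tag4$$

Since $h(1/2)<1.05$, the choice $\tau=1/(2\beta w)$ gives the first inequality of (b). The Taylor series of $h$ begins with $x$ and has nonnegative coefficients, so that $h(x)\le x+3x^2$ on $[0,1/2]$. With $\tau=1$, (4) gives
$$2\sum_{Y\ne\emptyset}\max(-J_Y,0)=\sum_{Y\ne\emptyset}|J_Y|-w\le3\beta w^2,$$
which implies the second inequality. ∎

## 5. Remarks.

(a) If the hypothesis holds for a sequence $\beta_0\to0$, then part (a) of the theorem gives $S(W)=(0,\infty)$, and part (b) shows that $W$ is a ferromagnetic pair interaction. This is [11, Theorem 9] for real $W$.

(b) The powers of $\beta_0w$ in Theorem 4(b) are optimal. Take $n=2r$, $\beta_0=1$ and $e^W=1+\epsilon\sum_{j<k}\sigma_j\sigma_k$ with small $\epsilon>0$. The symmetric polynomial $\Psi^1$ is in $LY_n$ by A3, because $1+\epsilon\binom n2y^2$ has imaginary zeros. As $\epsilon\to0$,
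$$w\sim\tbinom n2\epsilon,\qquad J_{[n]}\sim(-1)^{r-1}(r-1)!\,(2r-1)!!\,\epsilon^r .$$

(c) Theorem 4(b) has a local form. Let $|Z|=2r\ge4$, and put $z_j=0$ in $\Psi^{\beta_0}$ for $j\notin Z$. This leaves a stable polynomial, and A2 turns it into a Lee-Yang polynomial in $|Z|+1$ variables. Applying the theorem to the latter, with $w_Z=\sum_{Y\cap Z\ne\emptyset}J_Y$, we get
$$\Big|\sum_{Y\supset Z}J_Y\Big|\le3w_Z(2\beta_0w_Z)^{r-1}\qquad\text{if }2\beta_0w_Z\le1 .$$

(d) Theorem 4(a) fails for complex $W$. Indeed $1+e^{2\pi i\beta}z_1+z_2+z_1z_2$ is in $LY_2$ exactly when $\beta$ is an integer.

## 6. Theorem (low-temperature Lee-Yang polynomials).

*For real $W$ the following are equivalent.*

*(a) $\Psi^\beta\in LY_n$ for some $\beta>0$.*

*(b) $\Psi^\beta\in LY_n$ for all sufficiently large $\beta$.*

*(c) There is a partition of $[n]$ into blocks $U$ such that $W_X=W_\emptyset+\sum_UW^U_{X\cap U}$, where $W^U_\emptyset=W^U_U=0$ and $W^U_X=W^U_{U\setminus X}<0$ for all other $X\subset U$.*

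Assume (c). Up to a constant, $\Psi^\beta$ is a product of polynomials in disjoint sets of variables, so we may suppose that there is one block and $W_\emptyset=0$. For large $\beta$ the nonconstant coefficients of $\Phi^\beta$ have sum $<1$, and (b) follows from (1). Clearly (b) implies (a).

Assume (a), and normalize $\Psi=\Psi^\beta=\sum E_Xz^X$ by $E_\emptyset=1$. Then $E_X=E_{[n]\setminus X}\le1$. If the inequality is strict for all proper nonempty $X$, (c) holds with one block. Otherwise let $E_Y=1$ with $\emptyset\ne Y\ne[n]$, and write
$$\Psi=\sum_{X\subset Y}C_X(z'')z^X,\qquad z''=(z_j)_{j\notin Y}.$$

For $z''$ in the open unit polydisc, $\Psi$ is stable in the remaining variables. Thus $C_\emptyset\ne0$ and $|C_Y/C_\emptyset|\le1$ by A1. This quotient equals $1$ at $z''=0$, so $C_Y=C_\emptyset$ by the maximum principle.

For fixed $z''$, the stable polynomial $Q=\sum_{X\subset Y}(C_X/C_\emptyset)z^X$ satisfies $|Q^\dagger/Q|\le1$ by A2, and $Q^\dagger/Q=1$ at the origin. Hence $Q^\dagger=Q$, that is,
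$$\overline{C_X/C_\emptyset}=C_{Y\setminus X}/C_\emptyset .$$
The function $C_X/C_\emptyset$ and its conjugate are therefore both holomorphic in $z''$, and it is constant. So $\Psi$ is the product of $C_\emptyset(z'')$ and a Lee-Yang polynomial in the variables of $Y$. The same argument applied to $[n]\setminus Y$ shows that $C_\emptyset$ is a Lee-Yang polynomial too. Induction on $n$ gives (c). ∎

[The threshold obtained in this proof depends on the smallest gap $-W^U_X$, which may be arbitrarily small. Theorem 4(a) is uniform in the gaps.]

## 7. Proposition (two cases where the factor $n-2$ suffices).

*Let $n\ge3$, $\beta_0\in S(W)$ and $\beta\ge(n-2)\beta_0$.*

*(a) $\Psi^\beta$ is nonnegative on $\{-1,1\}^n$, and has no zero in the real cube $(-1,1)^n$.*

*(b) If $\Phi^{\beta_0}$ has no zero with $\operatorname{Re}z_1,\ldots,\operatorname{Re}z_{n-1}>-1$, then $\beta\in S(W)$.*

Rescale $W$ so that $\beta_0=1$. Put $N=n-1$ and $\Phi^1=\sum_{X\subset[N]}E_Xz^X$, so that $\beta\ge N-1$.

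(a) We adapt the differentiation argument of [4] to prove the following claim.

*Let $u:\mathbf Z_2^N\to\mathbf R$ have Fourier coefficients $\hat u(\chi)\ge0$ for all characters $\chi\ne1$. Let $f$ be smooth on $\mathbf R$, with $f,f',\ldots,f^{(N)}\ge0$. Then all Fourier coefficients of $f(u)$ are nonnegative.*

This is clear for $N=0$. In general, since $\chi=2\cdot\mathbf 1_{\ker\chi}-1$, we may write $u=c+2\sum_{\chi\ne1}\hat u(\chi)\mathbf 1_{\ker\chi}$ with a real constant $c$. With $u_t=c+t(u-c)$ we get
$$f(u)=f(c)+2\sum_{\chi\ne1}\hat u(\chi)\int_0^1f'(u_t)\,\mathbf 1_{\ker\chi}\,dt .$$
The restriction of $u_t$ to $\ker\chi\cong\mathbf Z_2^{N-1}$ again has nonnegative coefficients at the nontrivial characters. By induction, $f'(u_t)$ has nonnegative Fourier coefficients on $\ker\chi$. Extension by zero preserves this property, and the claim follows.

The Fourier coefficients of $X\mapsto E_X$ are the numbers $2^{-N}\Phi^1(\epsilon)$ with $\epsilon\in\{-1,1\}^N$, and they are nonnegative by stability. As $\beta\ge N-1$, the mollifications of $f(x)=\max(x,0)^\beta$ by a nonnegative kernel satisfy the hypothesis of the claim. In the limit we obtain $\Phi^\beta(\epsilon)\ge0$, hence
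$$\Psi^\beta(\epsilon_1,\ldots,\epsilon_n)=(1+\epsilon_1\cdots\epsilon_n)\,\Phi^\beta(\epsilon_1,\ldots,\epsilon_N)\ge0 .$$
A value of $\Psi^\beta$ in the open cube is an average of its values at the vertices with strictly positive weights. Since $\Psi^\beta(1,\ldots,1)>0$, such a value is positive.

(b) Define
$$F(u)=\sum_{X\subset[N]}E_X\prod_{j\in X}(1-u_j)\prod_{j\notin X}u_j .$$
Then $\Phi^1(z)=F(u)\prod_j(1+z_j)$ when $u_j=1/(1+z_j)$, so that $F$ has no zero in $\mathbf H^N$. Let $F^\gamma$ be the holomorphic power on $\mathbf H^N$ which is positive at real points. We first show, by induction on $k\le N$, that
$$\prod_{j=1}^k(1+s_j\partial_j)F^\gamma(u)\ne0\qquad\text{for }u\in\mathbf H^N,\ s\in\mathbf H^k,\ \gamma\ge k-1 .\tag5$$
The case $k=0$ is trivial. For $k\ge1$ we have $\gamma\ge0$ and
$$(1+s_k\partial_k)F^\gamma=F^{\gamma-1}\tilde F,$$
where $\tilde F$ is obtained from $F$ by replacing $u_k$ with $u_k+\gamma s_k$. By Leibniz's rule, the left-hand side of (5) is the multiaffine part, in $s_1,\ldots,s_{k-1}$, of
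$$\Big[\prod_{j<k}(1+s_j\partial_j)F^{\gamma-1}(u)\Big]\cdot\tilde F(u_1+s_1,\ldots,u_{k-1}+s_{k-1},u_k,\ldots,u_N).$$
Neither factor vanishes on $\mathbf H^{k-1}$ or at the origin. So (5) follows from A5.

Now take $k=N$ and $\gamma=\beta$. Let $T_j$ be the shift $u_j\to u_j+1$. We replace the operators $1+s_j\partial_j$ one at a time by $T_j+z_j$, with $|z_j|<1$, and check that no zero appears in $\mathbf H^N$.

Let $g$ be the function obtained by applying to $F^\beta$ the current operators other than the $j$-th. We know that $g+s\,\partial_jg\ne0$ for all $s\in\mathbf H$. By A4, $g$ has no zero. It follows that $\operatorname{Re}(\partial_jg/g)\ge0$. Hence $|T_jg|\ge|g|>0$ and $(T_j+z_j)g\ne0$, as required.

After $N$ replacements, $\prod_j(T_j+z_j)F^\beta(u)$ is a stable polynomial in $z$. As $u\to0$ through positive values it tends to $\Phi^\beta$, which is therefore stable by A4. We conclude by (1). ∎

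## 8. Theorem (loss and return of the Lee-Yang property).

*Let $n\ge3$ and $W_X=\log\operatorname{card}\{j\in[n]:\sigma_j=\sigma_n\}$. Then*
$$S(W)=\{1,2,3,\ldots\}\cup[n-2,\infty).$$
*For every other $\beta>0$, $\Psi^\beta$ takes a negative value in $(-1,1)^n$.*

The function $W$ is invariant under spin flip, and $\Phi^\beta=\sum_{X\subset[n-1]}(n-|X|)^\beta z^X$. In particular
$$\Phi^1=\Big(1+\sum_{j<n}\frac1{1+z_j}\Big)\prod_{j<n}(1+z_j),$$
which has no zero when all $\operatorname{Re}z_j>-1$. So $S(W)$ contains $1$, hence all positive integers. It contains $[n-2,\infty)$ by Proposition 7(b).

Let $\beta<n-2$ be positive and not an integer, and put $k=\lfloor\beta\rfloor+2\le n-1$. Set $k$ variables of $\Phi^\beta$ equal to $-1$ and the others equal to $0$. The value obtained is
$$\sum_{j=0}^k(-1)^j\binom kj(n-j)^\beta=\beta(\beta-1)\cdots(\beta-k+1)\int_{[0,1]^k}\Big(n-k+\sum_it_i\Big)^{\beta-k}dt .$$
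Exactly one factor on the right is negative, namely $\beta-k+1$. So $\Psi^\beta$ is negative at a nearby point of $(-1,1)^n$. Being positive at the origin, it has a zero in this cube. ∎

## 9. Remarks.

(a) Let $c_n$ be the infimum of the $c$ such that, for all real $W$ on $n$ sites, $\beta_0\in S(W)$ implies $[c\beta_0,\infty)\subset S(W)$. Theorems 4 and 8 give
$$n-2\le c_n\le10^n\qquad(n\ge3).$$
Theorem 8 also shows that both parts of Proposition 7 are sharp. It shows finally that the implication $\beta_0\in S(W)\Rightarrow t\beta_0\in S(W)$ holds for all $n$ and $W$ if and only if $t$ is a positive integer.

(b) The isolated points in Theorem 8 can be made into intervals. Subtract $\epsilon\operatorname{card}\{j:\sigma_j\ne\sigma_n\}$ from $W$, with small $\epsilon>0$. This replaces $\Phi^\beta(z)$ by $\Phi^\beta(e^{-\epsilon\beta}z)$. At positive integers $\beta$ the new polynomial has no zero in the closed unit polydisc, and this is an open condition. At $\beta=\frac12,\frac32,\ldots,n-\frac52$ it still takes a negative value in the open cube. Thus the new set $S$ has at least $n-2$ components with nonempty interior. The same is true after any sufficiently small flip-invariant perturbation.

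(c) Four spins are needed for such behavior. Let $1+az_1+bz_2+cz_1z_2$ have positive coefficients and be nonnegative on $\{-1,1\}^2$. Then $a\le1$, and $|1+az|^2-|b+cz|^2\ge0$ at $z=\pm1$. On the unit circle this expression is affine in $\operatorname{Re}z$, so it is nonnegative there, and the polynomial is stable. [Use the maximum principle if $a<1$. If $a=1$, then $b=c\le1$ and the polynomial factors.] Proposition 7(a) therefore gives $c_3=1$. For $n\le2$ the Lee-Yang property does not depend on $\beta$.

## 10. Physical interpretation.

Here $-W_X$ is the energy of the configuration $X$, and $\beta^{-1}$ is the temperature. A system has the Lee-Yang property at some temperature exactly when it splits into noninteracting flip-invariant groups of spins, each having the two aligned configurations as its only ground states (Theorem 6).

If the property holds at temperature $T$, it holds at $T/2,T/3,\ldots$, and at every temperature below $10^{-n}T$ (Theorem 4(a)). In between it may fail (Theorem 8). With four spins and $T=1$, the example has the property at temperature $1$ and at all temperatures $\le1/2$, and at no other.

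At high temperature, the property forces the couplings of $2r$ or more spins to be of order $T^{1-r}$ (Theorem 4(b)). Remark 5(c) makes this restriction independent of the volume for interactions of finite range. Theorem 4(a) extends to higher spins by the symmetrization of [11, Section 10], with $n$ replaced by the sum of the degrees.

The nonnegativity in Proposition 7(a) is the first Griffiths inequality $\langle\sigma^Y\rangle\ge0$. For this consequence of the Lee-Yang property the best threshold is exactly $(n-2)\beta_0$. Whether $c_n=n-2$ remains open for $n\ge4$.

## A. Appendix (results used in the proofs).

**A1. Proposition** ([2] and [11, Proposition 2(c),(e)]). *If $\Phi_1,\Phi_2\in\mathcal A_n$ are stable, so is $\Phi_1*\Phi_2$. If $\sum E_Xz^X$ is stable, then $|E_X|\le|E_\emptyset|$ for all $X$.*

**A2. Theorem** ([11, Theorem 3]). *The elements of $LY_{N+1}$ are the polynomials $c(\Phi+z_{N+1}\Phi^\dagger)$ with $|c|=1$ and $\Phi\in\mathcal A_N$ stable. In particular, a stable $\Phi$ satisfies $|\Phi^\dagger|\le|\Phi|$ on the open unit polydisc.*

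**A3. Theorem** (Grace; see [10, V, Exercise 145]). *Let $\Omega$ be an open disc or half-plane. Let $Q\in\mathcal A_a$ be symmetric, with $Q(y,\ldots,y)\ne0$ for $y\in\Omega$. Then $Q$ has no zero in $\Omega^a$.*

**A4. Theorem** (Hurwitz). *On a connected open subset of $\mathbf C^N$, a locally uniform limit of holomorphic functions without zeros either has no zero or vanishes identically.*

**A5. Lemma** (see [3]). *Let $g(s_1,\ldots,s_k)$ be a polynomial without zeros in $\mathbf H^k$, with $g(0)\ne0$. Then its multiaffine part, obtained by deleting all monomials divisible by some $s_j^2$, has no zero in $\mathbf H^k$.*

Fix $s_2,\ldots,s_k\in\mathbf H$. By A4, $g\ne0$ at $s_1=0$. The zeros of $g$ in $s_1$ have real part $\le0$, so that $\operatorname{Re}(\partial_1g/g)\ge0$ at $s_1=0$. The part of $g$ of degree $\le1$ in $s_1$ therefore has no zero for $s_1\in\mathbf H$. Repeat the argument for the other variables. ∎
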